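\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\renewcommand\emptyset{\varnothing}
\newcommand\la{\lambda}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\ord{\mathcal{O}}
\newcommand\ordC{\mathcal{L}}
\newcommand\Zone{\mathcal{Z}}
\newcommand\V{\mathcal{V}}
\newcommand\dn{{\downarrow}}
\newcommand\up{{\uparrow}}
\newcommand\Emph[1]{\textbf{#1}}
\DeclareMathOperator\comp{comp}
\DeclareMathOperator\mw{mw}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Domains of polynomiality for marked order polytopes]{Domains of polynomiality for marked order polytopes, wall-crossing, and degrees}
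\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jochemko and Sanyal proved that the number of lattice points in a marked order polytope is a piecewise polynomial in the marking, with one piece for each linear extension of the marked subposet. They asked for the coarsest subdivision with this property. We prove polynomiality on an explicit coarser subdivision, whose walls are decided by a connectivity test. For every poset, it is the coarsest possible when lattice points are counted by the dimension of the face they lie in. For the total count we prove the same for all crown-free posets, including planar lattices, and under three further conditions. We also bound the degree in a single marked value and show that deciding whether the bound is attained is not in the polynomial hierarchy unless the hierarchy collapses.
\end{abstract}

\maketitle

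\section{Introduction}

Counting order preserving maps is a classical way of attaching a polynomial to a finite poset $P$. Stanley~\cite{stanley70} showed that the numbers $\Omega_P(n)$ and $\Omega^\circ_P(n)$ of weakly and strictly order preserving maps $P\to\{1,\dots,n\}$ are polynomials in $n$ and that
\begin{equation}\label{eqn:stanley}
\Omega^\circ_P(n)\ =\ (-1)^{|P|}\,\Omega_P(-n).
\end{equation}
A multivariate version arises when some values are prescribed. Throughout, $A\subseteq P$ is an induced subposet that contains all minimal and maximal elements. A \Emph{marking} is an order preserving map $\la:A\to\R$, and the markings form the \Emph{order cone} $\ordC(A)$. The \Emph{marked order polytope} of Ardila, Bliem, and Salazar~\cite{ABS} is
\[
\ord_{P,A}(\la)\ =\ \{\,x:P\to\R\text{ order preserving}\ :\ x|_A=\la\,\}.
\]
For integral $\la$ let $\Omega_{P,A}(\la)$ be its number of lattice points.

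The main theorem of Jochemko and Sanyal~\cite[Thm.~2.6]{JS} states that for every linear extension $\sigma=a_1\dots a_r$ of $A$, the function $\Omega_{P,A}$ agrees with a polynomial on the closed cone
\[
\ordC(\sigma)\ =\ \{\,\la\ :\ \la(a_1)\le\dots\le\la(a_r)\,\}.
\]
They observed that this subdivision of $\ordC(A)$ can be too fine. They asked for the coarsest one and for a combinatorial condition under which adjacent cones carry the same polynomial~\cite[Question~1]{JS}. Since then, faces and Minkowski decompositions of marked order polytopes have been described by Pegel~\cite{pegel}, and Jochemko and Menon~\cite{JM} have given a criterion for the polynomials to have nonnegative coefficients. These results still treat one linear extension at a time, and we know of no earlier answer to the question.

In Section~\ref{sec:domains} we enlarge the domains of polynomiality. Two adjacent cones correspond to linear extensions $S\,a\,b\,T$ and $S\,b\,a\,T$. Delete from $P$ the ideal generated by $S$ and the filter generated by $T$. We call the wall between the two cones \Emph{essential} if $a$ and $b$ lie in the same connected component of what remains. We show that erasing all other walls leaves a subdivision $\Zone_{P,A}$ of $\ordC(A)$ into order cones of explicit posets, and that $\Omega_{P,A}$ is a polynomial on each of them. This can replace $n!$ cones by $n$. The polynomial is a sum, over the vertices of the polytope, of products of univariate polynomials.

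In Section~\ref{sec:walls} we turn to optimality. Let $F_x$ be the face of $\ord_{P,A}(\la)$ that has $x$ in its relative interior, and put
\[
\Omega_{P,A}(\la;y)\ =\ \sum_{x\in\ord_{P,A}(\la)\cap\Z^P}y^{\dim F_x}.
\]
Our main result is that, for every pair $A\subseteq P$, the polynomial giving this function changes across a wall if and only if the wall is essential. So $\Zone_{P,A}$ is its coarsest subdivision. We prove the same for the total count $\Omega_{P,A}(\la)=\Omega_{P,A}(\la;1)$ under any one of four conditions on the wall. This answers the question of~\cite{JS} for all crown-free posets, among them skew shapes and skew Gelfand--Tsetlin posets with arbitrary marked sets, for series-parallel posets, and for posets whose intervals are chains. We do not decide whether the total count changes at an essential wall that violates all four conditions.

Finally, Jochemko and Sanyal asked for a combinatorial description of the degree of $\Omega_{P,A}$ in a single variable when $A$ is a chain~\cite[Question~2]{JS}. In Section~\ref{sec:degree} we give a sharp upper bound and a criterion for equality. Combined with a construction of Chan and Pak~\cite{CP}, the criterion shows that the degree has no efficiently checkable description unless the polynomial hierarchy collapses.

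\section{Domains of polynomiality}\label{sec:domains}

Subsets of $P$ carry the induced order. Paths, cycles, and connected components refer to the comparability graph. Two subsets are \Emph{separated} if no element of one is equal or comparable to an element of the other. A subset is \Emph{convex} if it contains the interval $[p,q]$ whenever it contains $p\preceq q$. We write $\dn S$ and $\up S$ for the ideal and the filter generated by $S$, and $e(Q)$ for the number of linear extensions of a poset $Q$.

\subsection{Zones and walls}
Let $\sigma=a_1\dots a_r$ be a linear extension of $A$. The \Emph{zone} $K^\sigma_a$ of $a=a_i$ is the connected component of $a$ in
\[
P\setminus\bigl(\dn\{a_1,\dots,a_{i-1}\}\cup\up\{a_{i+1},\dots,a_r\}\bigr).
\]
Let $A_\sigma$ be the partial order on $A$ generated by the relations $a_i\prec a_j$ for all $i<j$ such that the zones of $a_i$ and $a_j$ are not separated. It contains all relations of $A$ and has $\sigma$ as a linear extension. It can be computed from $\sigma$ in polynomial time.

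A \Emph{wall} is a pair of linear extensions $\sigma=S\,a\,b\,T$ and $\tau=S\,b\,a\,T$ of $A$. In particular, $a$ and $b$ are incomparable. We regard the words $S$ and $T$ also as sets and put
\[
M\ =\ P\setminus(\dn S\cup\up T).
\]
This is a convex set with $M\cap A=\{a,b\}$. The wall is \Emph{essential} if $a$ and $b$ lie in the same connected component of $M$. That component is then denoted by $M_0$.

\begin{lem}\label{lem:zones}
A wall is essential if and only if $K^\sigma_a$ and $K^\sigma_b$ are not separated. If it is inessential, then $\sigma$ and $\tau$ have the same zones and $A_\sigma=A_\tau$.
\end{lem}
\begin{proof}
The zone $K^\sigma_a$ is the component of $a$ in $M\setminus\up b$, and $K^\sigma_b$ is the component of $b$ in $M\setminus\dn a$. If the wall is inessential, these are the components of $a$ and $b$ in $M$, and so they are separated. The same description holds for $\tau$, and the other zones are unaffected by the exchange. Hence $A_\sigma$ and $A_\tau$ have the same generating relations.

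If the wall is essential, let $a=p_0,\dots,p_m=b$ be a shortest path in $M$. Then $m\ge2$, and $p_0,\dots,p_{m-2}$ are incomparable to $b$ and thus lie in $K^\sigma_a$. If $p_{m-1}\prec b$, then $p_{m-1}\in K^\sigma_a$. If $p_{m-1}\succ b$, then $p_{m-1}\notin\dn a$ and $p_{m-1}\in K^\sigma_b$. In both cases the zones are not separated.
\end{proof}

\begin{cor}\label{cor:classes}
The linear extensions of $A_\sigma$ are exactly the linear extensions of $A$ that can be reached from $\sigma$ through inessential walls. The two sides of an essential wall cannot be reached from each other in this way.
\end{cor}
\begin{proof}
Crossing an inessential wall preserves $A_\sigma$. Conversely, the linear extensions of $A_\sigma$ are connected by exchanges of adjacent elements that are incomparable in $A_\sigma$. By Lemma~\ref{lem:zones} and induction, each such exchange crosses an inessential wall. At an essential wall we have $a\prec b$ in $A_\sigma$, so $\tau$ is not a linear extension of $A_\sigma$.
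\end{proof}

\subsection{Vertices and the zone subdivision}
The \Emph{blocks} of an order preserving map $x$ are the connected components of its level sets. For $x\in\ord_{P,A}(\la)$, the dimension of $F_x$ is the number of blocks disjoint from $A$; see~\cite[Prop.~3.2]{pegel}.

Let $\V_\sigma$ be the set of partitions $\mathbf C=(C_a)_{a\in A}$ of $P$ into connected sets with $a\in C_a$ such that $C_{a_1}\cup\dots\cup C_{a_i}$ is an ideal for every $i$. Let $x_{\mathbf C}(\la)$ be the map with value $\la(a)$ on $C_a$. It lies in $\ord_{P,A}(\la)$ for all $\la\in\ordC(\sigma)$. If $\la$ is also injective, these maps are exactly the vertices.

\begin{lem}\label{lem:vertices}
If $\mathbf C\in\V_\sigma$, then $C_a\subseteq K^\sigma_a$ for all $a\in A$. At an inessential wall, $\V_\sigma=\V_\tau$.
\end{lem}
\begin{proof}
The parts before $C_a$ form an ideal containing all earlier elements of $A$, and the parts after $C_a$ form a filter containing all later ones. Since $C_a$ is connected, it lies in $K^\sigma_a$. At an inessential wall, $C_a$ and $C_b$ are therefore separated and may be listed in either order.
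\end{proof}

By Corollary~\ref{cor:classes}, the distinct cones $\ordC(A_\sigma)$ cover $\ordC(A)$ and have disjoint interiors. They also meet face to face.

\begin{prop}\label{prop:subdivision}
The cones $\ordC(A_\sigma)$ are the maximal cells of a polyhedral subdivision $\Zone_{P,A}$ of $\ordC(A)$. They are the maximal full-dimensional cones on which $\la\mapsto\ord_{P,A}(\la)$ is Minkowski additive.
\end{prop}
\begin{proof}
Let $\mw(\la)$ be the mean width of $\ord_{P,A}(\la)$. We have
\begin{equation}\label{eqn:super}
\ord_{P,A}(\la)+\ord_{P,A}(\mu)\ \subseteq\ \ord_{P,A}(\la+\mu).
\end{equation}
Mean width is Minkowski additive and strictly monotone. Hence $\mw$ is concave and positively homogeneous, and $\mw(\la)+\mw(\mu)=\mw(\la+\mu)$ if and only if \eqref{eqn:super} is an equality. It suffices to show that the cones $\ordC(A_\sigma)$ are the maximal domains of linearity of $\mw$.

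Fix an injective $\nu\in\ordC(\sigma)$ and a linear function $L\ge\mw$ with $L(\nu)=\mw(\nu)$. Let $\la\in\ordC(A_\sigma)$, scaled so that $\mu=\nu-\la\in\ordC(\sigma)$. By Corollary~\ref{cor:classes} and Lemma~\ref{lem:vertices}, every vertex $x_{\mathbf C}(\nu)=x_{\mathbf C}(\la)+x_{\mathbf C}(\mu)$ lies in the left-hand side of \eqref{eqn:super}. Thus $\mw(\la)+\mw(\mu)=L(\la)+L(\mu)$, which forces $\mw(\la)=L(\la)$.

Now consider an essential wall, with the indicator functions $\la=1_{T\cup b}\in\ordC(\sigma)$ and $\mu=1_{T\cup a}\in\ordC(\tau)$. Their sum lies in both cones. The map with values $0,1,2$ on $\dn S,M,\up T$ belongs to $\ord_{P,A}(\la+\mu)$. If it were the sum of order preserving extensions $x$ of $\la$ and $x'$ of $\mu$, then $x$ would be constant on $M_0$, although $x(a)=0$ and $x(b)=1$. So $\mw$ is not linear across an essential wall.
\end{proof}

In the language of~\cite{PRW}, $\Zone_{P,A}$ is a fan of posets. The proposition makes explicit the sections of McMullen's type cones~\cite{mcmullen} that are discussed after Theorem~2.6 in~\cite{JS}.

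\subsection{A vertex formula}
For polynomial-valued functions $\alpha,\beta$ on the convex subsets of $P$, define the convolution
\[
(\alpha\beta)(C)\ =\ \sum_{I\text{ ideal of }C}\alpha(I)\,\beta(C\setminus I).
\]
This standard product (see, for example,~\cite{AgBS}) is associative. Its unit $\varepsilon$ is the indicator function of the empty set. Let $\comp(C)$ be the number of components of $C$. For $a\in A$ set
\[
\zeta(C)=\begin{cases}y^{\comp(C)}&\text{if }C\cap A=\emptyset,\\0&\text{otherwise,}\end{cases}
\qquad
\zeta_a(C)=\begin{cases}y^{\comp(C)-1}&\text{if }C\cap A=\{a\},\\0&\text{otherwise.}\end{cases}
\]
As $\zeta-\varepsilon$ is nilpotent, $\zeta^s=\sum_{j}\binom sj(\zeta-\varepsilon)^j$ is defined for an indeterminate $s$, and $\zeta^s\zeta^t=\zeta^{s+t}$. We have $\zeta^s(C)=0$ if $C$ meets $A$, and otherwise
\begin{equation}\label{eqn:lead}
\zeta^s(C)\ =\ \frac{e(C)}{|C|!}\,(ys)^{|C|}+\text{terms of lower degree in }s.
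\end{equation}
Define
\[
\phi_{a,s}\ =\ \zeta^s\,\zeta_a\,\zeta^{-s-1}.
\]

\begin{lem}\label{lem:connected}
We have $\phi_{a,s}(C)=0$ unless $C$ is connected and $C\cap A=\{a\}$.
\end{lem}
\begin{proof}
The second condition is clear. Let $C=C'\cup C''$ with $C',C''$ separated and $a\notin C''$. Then $\zeta(C)=\zeta(C')\zeta(C'')$ and $\zeta_a(C)=\zeta_a(C')\zeta(C'')$, and an ideal of $C$ is a pair of ideals of $C'$ and $C''$. It follows that $\zeta^s(C)=\zeta^s(C')\zeta^s(C'')$ for integers $s\ge0$, and hence identically. Therefore
\[
\phi_{a,s}(C)\ =\ \phi_{a,s}(C')\cdot(\zeta^s\zeta\zeta^{-s-1})(C'')\ =\ \phi_{a,s}(C')\,\varepsilon(C''),
\]
which vanishes if $C''\ne\emptyset$.
\end{proof}

\begin{thm}\label{thm:poly}
For a linear extension $\sigma$ of $A$, let
\begin{equation}\label{eqn:vertex}
f_\sigma(\la;y)\ =\ \sum_{\mathbf C\in\V_\sigma}\ \prod_{a\in A}\phi_{a,\la(a)}(C_a).
\end{equation}
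This polynomial depends only on the cell $\ordC(A_\sigma)$ of $\Zone_{P,A}$. For every integral $\la\in\ordC(A_\sigma)$ we have $\Omega_{P,A}(\la)=f_\sigma(\la;1)$. If $\la$ is also injective, then $\Omega_{P,A}(\la;y)=f_\sigma(\la;y)$.
\end{thm}
\begin{proof}
The first claim follows from Corollary~\ref{cor:classes} and Lemma~\ref{lem:vertices}, so we may assume $\la\in\ordC(\sigma)$. Write $\la_i=\la(a_i)$. By Lemma~\ref{lem:connected},
\begin{equation}\label{eqn:product}
f_\sigma(\la;y)\ =\ (\phi_{a_1,\la_1}\cdots\phi_{a_r,\la_r})(P).
\end{equation}
Every nonempty ideal or filter of $P$ meets $A$. Hence a power of $\zeta$ at either end of a product can be dropped when the product is evaluated at $P$, and
\[
f_\sigma(\la;y)\ =\ \bigl(\zeta_{a_1}\,\zeta^{\la_2-\la_1-1}\,\zeta_{a_2}\cdots\zeta^{\la_r-\la_{r-1}-1}\,\zeta_{a_r}\bigr)(P).
\]
For injective $\la$, there is one factor for each integer from $\la_1$ to $\la_r$. Expanding the product gives a sum over the sequences of level sets of the integral extensions $x$ of $\la$, with one factor $y$ for every block disjoint from $A$. This is $\Omega_{P,A}(\la;y)$. By~\cite[Thm.~2.6]{JS}, the identity for $y=1$ extends to the closed cone $\ordC(\sigma)$.
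\end{proof}

Formula \eqref{eqn:vertex} resembles Brion's theorem~\cite{brion}, but its terms have no poles. A formula for $\Omega_{P,A}$ as a sum over chains of ideals, in the differences $\la_{i+1}-\la_i$, is given in~\cite[Prop.~2.1]{JM}. What we need from \eqref{eqn:vertex} is that each factor involves one marked value and one connected set.

\begin{example}
Let $P$ consist of an antichain $b_1,\dots,b_n$ below a chain $p\prec\hat1$, and let $A=P\setminus p$. If $b_j$ is the last element of the antichain in $\sigma$, then its zone is $\{b_j,p\}$, and every other $b_i$ has zone $\{b_i\}$. So $A_\sigma$ is given by $b_i\prec b_j\prec\hat1$ for $i\ne j$. The $n!$ cones $\ordC(\sigma)$ merge into $n$ cells, in agreement with $\Omega_{P,A}(\la)=\la(\hat1)-\max_i\la(b_i)+1$.
\end{example}

\section{Crossing an essential wall}\label{sec:walls}

Call a subdivision of $\ordC(A)$ into polyhedral cones \Emph{admissible} for a function if, in the interior of each maximal cell, the function agrees with a polynomial on the injective integral markings. An admissible subdivision is the \Emph{coarsest} if each maximal cell of every admissible subdivision lies in one of its cells.

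\begin{thm}\label{thm:main}
Let $A\subseteq P$ be any pair of posets with $\min(P)\cup\max(P)\subseteq A$. At a wall we have $f_\sigma(\la;y)\ne f_\tau(\la;y)$ if and only if the wall is essential. Consequently, $\Zone_{P,A}$ is the coarsest admissible subdivision for $\Omega_{P,A}(\la;y)$.
\end{thm}

For the total count we need one more notion. A \Emph{crown} in a poset is an induced cycle of length at least four. For a cycle of length four, given by $q_1,q_2\prec p_1,p_2$, we require in addition that no element $z$ satisfies $q_1,q_2\prec z\prec p_1,p_2$.

\begin{thm}\label{thm:plain}
At an essential wall we have $f_\sigma(\la;1)\ne f_\tau(\la;1)$ if at least one of the following holds:
\begin{enumerate}
\item[\rm i)] $M_0$ contains no crown;
\item[\rm ii)] every interval of $M_0$ is a chain;
\item[\rm iii)] $a$ and $b$ have a common lower bound or a common upper bound in $M_0$;
\item[\rm iv)] the order polynomial of $M_0$ has a nonzero linear coefficient.
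\end{enumerate}
\end{thm}

\begin{cor}\label{cor:plain}
The subdivision $\Zone_{P,A}$ is the coarsest admissible subdivision for $\Omega_{P,A}(\la)$, for every choice of $A$, in each of the following cases: $P$ has no crown; $P$ is series-parallel; or all intervals of $P$ are chains once its least and greatest elements, if present, are removed.
\end{cor}

The first case includes all convex subsets of planar lattices. Indeed, a lattice has no crown of length four, longer crowns have order dimension three, and planar lattices have order dimension at most two~\cite{BFR}. Skew shapes, shifted skew shapes, and skew Gelfand--Tsetlin posets are of this kind. By~\cite[Thm.~3.4]{ABS}, our statements about $\Omega_{P,A}(\la)$ also hold for the lattice point counts of marked chain polytopes.

There are general wall-crossing formulas for partition functions, such as Paradan's~\cite{paradan}. They do not by themselves give these theorems. The markings form a special subspace of the space of all right-hand sides, many walls can coincide on it, and their contributions can have opposite signs. We isolate one coefficient of $f_\sigma-f_\tau$ in which the signs can be controlled.

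For the rest of this section, fix an essential wall. Put
\[
D_k\ =\ \phi_{a,0}\,\phi_{b,k}-\phi_{b,k}\,\phi_{a,0}.
\]
By Lemma~\ref{lem:connected}, both products are sums over partitions of a set $C$ into two connected parts. If $C$ is disconnected, the parts must be its components, and the two products agree. So $D_k(C)=0$ unless $C$ is connected and $C\cap A=\{a,b\}$.

A \Emph{bridge} is an ordered partition $(I,C,F)$ of $M$, with $I$ and $F$ possibly empty, such that $I$ and $I\cup C$ are ideals of $M$ and $C$ is connected and contains $a$ and $b$. An example is $(\emptyset,M_0,M\setminus M_0)$. Let $(\beta,\alpha)$ be the lexicographically largest value of $(|F|,|I|)$, and call the bridges that attain it \Emph{extremal}. Define
\[
E(k,y)\ =\ \sum_{(I,C,F)\text{ extremal}}e(I)\,e(F)\,D_k(C).
\]

\begin{lem}\label{lem:leading}
If $E(k,y)$ is not the zero polynomial, then $f_\sigma(\la;y)\ne f_\tau(\la;y)$. The same holds with $y=1$ throughout.
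\end{lem}
\begin{proof}
Let $i,j,k$ be indeterminates. In \eqref{eqn:product}, substitute $-i-|S|,\dots,-i-1$ for the values on $S$ and $j,\dots,j+|T|-1$ for the values on $T$, and set $\la(a)=0$ and $\la(b)=k$. Let $\zeta_S$ and $\zeta_T$ be the ordered products of the $\zeta_c$ over $S$ and over $T$. After dropping the outer powers of $\zeta$, we obtain
\[
f_\sigma-f_\tau\ =\ (\zeta_S\,\zeta^i\,D_k\,\zeta^j\,\zeta_T)(P).
\]
A nonzero term on the right comes from an ordered partition $(X,I,C,F,Y)$ of $P$ with $X\supseteq\dn S$ and $Y\supseteq\up T$, such that
\[
\bigl(I\cup(X\cap M),\ C,\ F\cup(Y\cap M)\bigr)
\]
is a bridge. By \eqref{eqn:lead}, the term contributes to $i^\alpha j^\beta$ only if $|I|\ge\alpha$ and $|F|\ge\beta$. This forces $X=\dn S$ and $Y=\up T$, and $(I,C,F)$ is extremal. Hence the coefficient of $i^\alpha j^\beta$ is
\[
\zeta_S(\dn S)\,\zeta_T(\up T)\,\frac{y^{\alpha+\beta}}{\alpha!\,\beta!}\,E(k,y).
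\]
The polynomial $\zeta_S(\dn S)$ has nonnegative coefficients. It is nonzero, since the ideals generated by the initial segments of $S$ give a nonzero term. The same holds, dually, for $\zeta_T(\up T)$.
\end{proof}

The middle part of an extremal bridge is a string of intervals.

\begin{lem}\label{lem:zigzag}
Let $(I,C,F)$ be an extremal bridge. Then no proper convex subset of $C$ contains a path from $a$ to $b$. Let $a=p_0,\dots,p_m=b$ be a shortest path in $C$, and let $C_h$ be the interval with ends $p_{h-1}$ and $p_h$. Then $C=C_1\cup\dots\cup C_m$, the only overlaps are $C_h\cap C_{h+1}=\{p_h\}$, and any two comparable elements of $C$ lie in a common $C_h$.
\end{lem}
\begin{proof}
Suppose a proper convex subset contains such a path. Its component $C'$ containing $a$ and $b$ is convex too. Moving $C\setminus\dn C'$ to $F$ and the rest of $C\setminus C'$ to $I$ gives a bridge that contradicts extremality.

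Only consecutive elements of a shortest path are comparable. So $C_1\cup\dots\cup C_m$ is the set of all elements lying between two elements of the path. It is convex and thus equals $C$. No three elements of the path form a chain, so every $p_h$ is minimal or maximal in $C$, and $C\setminus p_h$ is convex. For $0<h<m$ it follows that $a$ and $b$ lie in different components of $C\setminus p_h$. The sets
\[
(C_1\cup\dots\cup C_h)\setminus p_h\qquad\text{and}\qquad(C_{h+1}\cup\dots\cup C_m)\setminus p_h
\]
are connected and contain $a$ and $b$, respectively. Hence they are separated for every such $h$, which gives the remaining claims.
\end{proof}

Call $C_h$ \Emph{rising} if $p_{h-1}\prec p_h$ and \Emph{falling} otherwise. Both kinds occur, since $a$ and $b$ are incomparable. Write $\kappa(x)$ for the number of blocks of a map $x$. For $k\in\Z$ let
\[
g_h(k)\ =\ \sum_x y^{\kappa(x)-1},
\]
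summed over the order preserving maps $x:C_h\to\Z$ that send the least element to $0$ and the greatest to $k$. Then $g_h(k)=0$ for $k<0$ and $g_h(0)=1$. Sorting the maps by their number of values shows that $g_h(k)$ agrees with a polynomial $\tilde g_h(k)$ for $k\ge1$. Set
\[
\gamma_h(k)\ =\ \begin{cases}g_h(k)&\text{if $C_h$ is rising,}\\ g_h(-k)-\tilde g_h(-k)&\text{if $C_h$ is falling.}\end{cases}
\]
In both cases $\gamma_h(k)=0$ for $k<0$.

\begin{lem}\label{lem:convolution}
For an extremal bridge and every integer $k\ge1$,
\[
y\,D_k(C)\ =\ \sum_{k_1+\dots+k_m=k}\gamma_1(k_1)\cdots\gamma_m(k_m).
\]
\end{lem}
\begin{proof}
We use matrices indexed by $0\le s,t\le n$. Let $G(s,t)$ be the sum of $y^{\kappa(x)-1}$ over the order preserving maps $x:C\to\{0,\dots,n\}$ with $x(a)=s$ and $x(b)=t$. By Lemma~\ref{lem:zigzag}, such a map is a sequence of maps on the $C_h$ that agree at the $p_h$, and $\kappa-1$ is additive over this sequence. Thus $G=G_1\cdots G_m$, where $G_h(s,t)$ is $g_h(t-s)$ for rising $C_h$ and $g_h(s-t)$ for falling $C_h$. Let $\Gamma_h(s,t)=\gamma_h(t-s)$.

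Call a matrix, defined for all $n$, \emph{polynomial} if all its entries are given by one polynomial in $s,t,n,y$. The difference $G_h-\Gamma_h$ is polynomial. Each of $G_h$ and $\Gamma_h$ is given by one polynomial below the diagonal, one on it, and one above it. Splitting the summation index accordingly shows that its product with a polynomial matrix, on either side, is polynomial. Therefore
\[
\Pi\ :=\ G-\Gamma_1\cdots\Gamma_m\ =\ \sum_{h=1}^m\Gamma_1\cdots\Gamma_{h-1}(G_h-\Gamma_h)G_{h+1}\cdots G_m
\]
is polynomial.

On the other hand, summing over level sets as in the proof of Theorem~\ref{thm:poly} gives
\[
G(s,t)\ =\ \begin{cases}y\,(\phi_{a,s}\,\phi_{b,t}\,\zeta^{n+1})(C)&\text{if }s<t,\\ y\,(\phi_{b,t}\,\phi_{a,s}\,\zeta^{n+1})(C)&\text{if }s>t.\end{cases}
\]
The matrix $\Gamma_1\cdots\Gamma_m$ vanishes for $s>t$, so $\Pi$ is the polynomial in the second line. Taking $s=0$ and $t=k\le n$ yields
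\[
(\Gamma_1\cdots\Gamma_m)(0,k)\ =\ y\,(D_k\,\zeta^{n+1})(C).
\]
The left-hand side is the sum in the statement. The right-hand side equals $yD_k(C)$, because $D_k$ vanishes on the proper ideals of $C$ by Lemma~\ref{lem:zigzag}.
\end{proof}

Let $d_h=|C_h|-1$, and let $\ell_h$ be the length of a longest chain in $C_h$, counted in edges. Let $d(C)$ and $\ell(C)$ be the sums of the $d_h$ and of the $\ell_h$ over the falling intervals. Note that $\ell(C)\ge1$.

\begin{lem}\label{lem:signs}
Let $(I,C,F)$ be an extremal bridge.
\begin{enumerate}
\item[\rm a)] The polynomial $D_1(C)$ has degree $d(C)$ in $y$, and its leading coefficient has sign $(-1)^{d(C)}$.
\item[\rm b)] At $y=1$, the number $(-1)^{d(C)}D_k(C)$ is zero for integers $1\le k<\ell(C)$ and positive for integers $k\ge\ell(C)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R_h$ be $C_h$ without its two ends, so that $|R_h|=d_h-1$.

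a) If $C_h$ is rising, then $\gamma_h(0)=1$ and $\gamma_h(1)=y\,\Omega_{R_h}(2)$, since both level sets of a map onto $\{0,1\}$ are connected. The polynomial $\tilde g_h(k)$ has degree at most $d_h$ in $y$. The coefficient of $y^{d_h}$ counts strict maps, and by \eqref{eqn:stanley} it equals
\[
\Omega^\circ_{R_h}(k-1)\ =\ (-1)^{d_h-1}\,\Omega_{R_h}(1-k).
\]
So if $C_h$ is falling, then $\gamma_h(0)=1-\tilde g_h(0)$ has leading term $(-y)^{d_h}$, and $\gamma_h(1)$ has degree at most $d_h$. Now apply Lemma~\ref{lem:convolution} with $k=1$. In each summand exactly one $k_h$ equals $1$. If that $C_h$ is falling, the summand has degree at most $d(C)$. If it is rising, the summand has degree $d(C)+1$ and a leading coefficient of sign $(-1)^{d(C)}$.

b) At $y=1$ we have $\tilde g_h(k)=\Omega_{R_h}(k+1)$. If $C_h$ is rising, then $\gamma_h(k)>0$ for all $k\ge0$. If $C_h$ is falling, then $\gamma_h(0)=0$, and for $k\ge1$
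\[
\gamma_h(k)\ =\ -\Omega_{R_h}(1-k)\ =\ (-1)^{d_h}\,\Omega^\circ_{R_h}(k-1).
\]
This is nonzero exactly for $k\ge\ell_h$. The claim follows from Lemma~\ref{lem:convolution}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At an inessential wall the polynomials agree by Theorem~\ref{thm:poly}. At an essential wall, let $d$ be the largest value of $d(C)$ over the extremal bridges. By Lemma~\ref{lem:signs}\,a), exactly the bridges with $d(C)=d$ contribute to the coefficient of $y^d$ in $E(1,y)$, and they all contribute with sign $(-1)^d$. So $E\ne0$, and Lemma~\ref{lem:leading} gives $f_\sigma\ne f_\tau$.

By Theorem~\ref{thm:poly}, $\Zone_{P,A}$ is admissible. Suppose that a maximal cell $B$ of an admissible subdivision lies in no cell of $\Zone_{P,A}$. Then a suitable generic segment in the interior of $B$ crosses an essential wall. So $B$ meets both $\ordC(\sigma)$ and $\ordC(\tau)$ in full-dimensional cones. The interior lattice points of such a cone determine a polynomial, so $f_\sigma=f_\tau$, a contradiction.
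\end{proof}

In the absence of crowns, the sum $E$ has only one term.

\begin{lem}\label{lem:unique}
If $M_0$ contains no crown, then there is exactly one extremal bridge.
\end{lem}
\begin{proof}
We first prove a Mayer--Vietoris type statement. Let $X\subseteq M_0$ be convex and the union of two of its ideals $J_1,J_2$, each containing a path from $a$ to $b$. We claim that $J_1\cap J_2$ contains such a path.

Suppose not, and let $Z$ be the component of $a$ in $J_1\cap J_2$. Color red the edges between $Z$ and $J_1\setminus J_2$. No edge inside $J_2$ is red, and the red edges inside $J_1$ are exactly those that leave $Z$. A triangle of $X$ is a chain and so lies in $J_1$ or in $J_2$. It therefore has an even number of red edges. Walking from $a$ to $b$ in $J_1$ and back in $J_2$ uses an odd number. A shortest closed walk in $X$ with an odd number of red edges is an induced cycle of length at least four. As it is not a crown, it has length four and there is an element $z$ between its lower and upper pairs. By convexity $z\in X$. But then the cycle is the sum modulo $2$ of four triangles through $z$, a contradiction. This proves the claim, and dually the same claim for filters.

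Now let $(I,C,F)$ and $(I',C',F')$ be extremal bridges. The ideals $I\cup C$ and $I'\cup C'$ have minimum size among the ideals of $M$ that contain a path from $a$ to $b$. In particular they lie in $M_0$, and by the claim they are equal to the same ideal $J$. Then $C$ and $C'$ have minimum size among the filters of $J$ that contain such a path. So $C=C'$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plain}]
In case i), Lemmas~\ref{lem:unique} and~\ref{lem:signs}\,b) show that $E(k,1)\ne0$ for large $k$. In case ii) we have $d(C)=\ell(C)$ for every extremal bridge. Let $k$ be the smallest of these numbers. By Lemma~\ref{lem:signs}\,b), the sum $E(k,1)$ has a nonzero term, and all its nonzero terms have sign $(-1)^k$. In both cases Lemma~\ref{lem:leading} applies.

For the other two cases, suppose that $f_\sigma(\la;1)=f_\tau(\la;1)$. For $1\le s,t\le n$, let $N(s,t,n)$ be the number of order preserving maps $x:M_0\to\{1,\dots,n\}$ with $x(a)=s$ and $x(b)=t$. Apply Theorem~\ref{thm:poly} to $M_0$ with a least and a greatest element adjoined. It shows that $N$ is given by one polynomial for $s\le t$ and by one for $s\ge t$, both of degree at most $|M_0|-2$. The marking with values $1,s,t,n$ on $S,a,b,T$ has exactly $N(s,t,n)\,\Omega_{M\setminus M_0}(n)$ integral extensions. By our assumption, the two polynomials for $N$ therefore coincide.

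Every power sum $\sum_{s=1}^n s^j$ with $j\ge0$ is a polynomial divisible by $n$. Hence the polynomial
\[
\Omega_{M_0}(n)\ =\ \sum_{s=1}^n\sum_{t=1}^n N(s,t,n)
\]
is divisible by $n^2$, and iv) fails.

For rational $0<s,t<1$, let $V(s,t)$ be the $(|M_0|-2)$-dimensional volume of the set of order preserving maps $x:M_0\to[0,1]$ with $x(a)=s$ and $x(b)=t$. It is the limit of $N(sn,tn,n)/n^{|M_0|-2}$, and so it is given by a single polynomial. Let $X$ and $Y$ be the sets of elements of $M_0$ strictly below $a$ and strictly below $b$. Since $0\le V\le\min(s^{|X|},t^{|Y|})$, this polynomial is divisible by $s^{|X|}t^{|Y|}$. The maps that send $X\cup Y$ into $[0,s]$ and everything else into $[s,1]$ show that $V(s,s)\ge c\,s^{|X\cup Y|}$ for some $c>0$ and all small $s$. Thus $X\cap Y=\emptyset$. Dually, $a$ and $b$ have no common upper bound in $M_0$, and iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plain}]
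Consider an essential wall. If $P$ has no crown, neither has its convex subset $M_0$. If $P$ is series-parallel, then $M_0$ is a nontrivial ordinal sum with $a$ and $b$ in the same summand, so iii) holds. In the third case ii) holds, because a least or greatest element of $P$ does not lie in $M$. So the polynomial changes across every essential wall, and we conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Let $P$ be generated by $\hat0\prec p\prec q\prec\hat1$, $p\prec a$, and $b\prec q$, with $p$ and $q$ unmarked; this is the poset of~\cite[Ex.~2.4]{pegel}. Take $\sigma=\hat0\,a\,b\,\hat1$ and $\tau=\hat0\,b\,a\,\hat1$. The polytope is a rectangle for $\sigma$ and a pentagon for $\tau$. The set $M$ is the path $a\succ p\prec q\succ b$, the only bridge is $(\emptyset,M,\emptyset)$, and $d(M)=\ell(M)=2$. With $k=\la(b)-\la(a)$, a direct count gives
\[
f_\sigma-f_\tau\ =\ \binom{k+1}2y^2+(1-k)\,y-1.
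\]
This equals $y^2-1$ at $k=1$ and $\binom k2$ at $y=1$, as Lemma~\ref{lem:signs} predicts.
\end{example}

The sign argument does not extend to $y=1$ in general. Call an interval with two incomparable inner elements and no others a diamond. Let $C$ be a rising diamond followed by a falling three-element chain, and let $C'$ be a rising three-element chain followed by a falling diamond. At $y=1$, Lemma~\ref{lem:convolution} gives
\[
\sum_{k\ge1}D_k(C)\,z^k\ =\ \frac{z^2(1+z)}{(1-z)^5}\ =\ -\sum_{k\ge1}D_k(C')\,z^k .
\]
So terms of $E(k,1)$ can cancel. We know of no example in which the whole difference $f_\sigma(\la;1)-f_\tau(\la;1)$ vanishes.

\begin{quest}
Is $f_\sigma(\la;1)\ne f_\tau(\la;1)$ also at the essential walls that satisfy none of the conditions of Theorem~\ref{thm:plain}?
\end{quest}

\section{The degree in a single marked value}\label{sec:degree}

The zones also bound the degrees of the polynomials. In this section we set $y=1$ and write $f_\sigma(\la)=f_\sigma(\la;1)$. If $A$ is a chain, there is only one $\sigma$, and $f_\sigma=\Omega_{P,A}$.

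\begin{thm}\label{thm:degree}
Let $a\in A$ have zone $K=K^\sigma_a$ of size $n$. Let $e_i$ be the number of linear extensions of $K$ with $a$ in position $i$. Then $\deg_{\la(a)}f_\sigma\le n-1$, with equality if and only if
\begin{equation}\label{eqn:alt}
\sum_{i=1}^n(-1)^{n-i}\binom{n-1}{i-1}e_i\ \ne\ 0.
\end{equation}
Equality holds whenever the Hasse diagram of $K$ is a tree.
\end{thm}

The next result shows that \eqref{eqn:alt} is unlikely to have a simple structural equivalent.

\begin{thm}\label{thm:hard}
Given a poset $P$ with least element $\hat0$ and greatest element $\hat1$, and a chain $A=\{\hat0\prec a\prec\hat1\}$, consider the problem of deciding whether $\deg_{\la(a)}\Omega_{P,A}=|P|-3$. If this problem lies in the polynomial hierarchy, then the hierarchy collapses to a finite level.
\end{thm}

The posets in the proof and the use of continued fractions are due to Chan and Pak~\cite{CP}, who devised them for the equality cases of Stanley's inequality. Only the link to the degree is new, but we include the argument for completeness. It uses three known results. Computing $e(Q)$ is $\#\mathsf P$-complete~\cite{BW}. Toda's theorem~\cite{toda} states that $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$. By Yao and Knuth~\cite{YK}, the partial quotients of the continued fractions of $U/1,U/2,\dots,U/U$ have total sum $O(U\log^2(2U))$.

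\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By \eqref{eqn:lead}, $\phi_{a,s}(C)$ has degree at most $|C|-1$ in $s$. The bound follows from \eqref{eqn:vertex} and Lemma~\ref{lem:vertices}, and only the partitions with $C_a=K$ contribute to $\la(a)^{n-1}$. Again by \eqref{eqn:lead}, the coefficient of $s^{n-1}$ in $\phi_{a,s}(K)$ is the sum in \eqref{eqn:alt} divided by $(n-1)!$.

It remains to show that the cofactor of $\phi_{a,\la(a)}(K)$ in \eqref{eqn:vertex} is nonzero. Let $P'=P\setminus K$ and $A'=A\setminus a$, and let $\sigma'$ be $\sigma$ without $a$. By the definition of the zone, an element of $P'$ below an element of $K$ lies weakly below an element of $A$ that precedes $a$ in $\sigma$. The dual statement holds too. It follows that $A'$ contains the minimal and maximal elements of $P'$. It also follows that inserting the part $K$ is a bijection from $\V_{\sigma'}$, formed in $P'$, to the partitions in $\V_\sigma$ with $C_a=K$. So the cofactor is the polynomial $f_{\sigma'}$ of the pair $A'\subseteq P'$, which is nonzero.

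For the last claim, the volume of the set of order preserving maps $x:K\to[0,1]$ with $x(a)=s$ is
\[
v_{K,a}(s)\ =\ \sum_{i=1}^n e_i\,\frac{s^{i-1}(1-s)^{n-i}}{(i-1)!\,(n-i)!}.
\]
So \eqref{eqn:alt} says that $v_{K,a}$ has degree $n-1$. If the Hasse diagram is a tree, then $v_{K,a}$ is a product with one factor for each neighbor $p$ of $a$. That factor is $\int_0^s v_{B,p}$ or $\int_s^1 v_{B,p}$, where $B$ is the branch containing $p$. By induction it has degree $|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Call the problem $\mathsf{Deg}$. A \emph{pointed poset} is a poset $Q$ with a chosen minimal element $q$. Its \emph{ratio} is $\rho=e(Q)/e(Q\setminus q)$, which lies between $1$ and $|Q|$. Adjoining new greatest elements does not change the ratio.

Take pointed posets $(Q_1,q_1)$ and $(Q_2,q_2)$ with ratios $\rho_1$ and $\rho_2$. Adjoin at least one greatest element to each, so that both have size $m$. Let $K$ be the ordinal sum of the dual of $Q_1\setminus q_1$, an element $a$, and $Q_2\setminus q_2$, together with one more element $w$. This element is incomparable to $a$. It takes the place of $q_1$ in the dual of $Q_1$ and the place of $q_2$ in $Q_2$. Then $K$ is connected of size $2m$, and the only nonzero numbers $e_i$ are
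\[
e_m=e(Q_1\setminus q_1)\,e(Q_2)\qquad\text{and}\qquad e_{m+1}=e(Q_1)\,e(Q_2\setminus q_2).
\]
For $P=K\cup\{\hat0,\hat1\}$, the zone of $a$ is $K$. By Theorem~\ref{thm:degree}, the degree is $|P|-3$ if and only if $\rho_1\ne\rho_2$. So an oracle for $\mathsf{Deg}$ tests equality of ratios.

Next, add to $K$ a minimal element covered only by $a$ and take it as the chosen element. The resulting ratio is the mean position of $a$ in $K$, namely $m+\rho_1/(\rho_1+\rho_2)$. After padding four pointed posets to a common size, the oracle therefore tests whether $\rho_1/\rho_2=\rho_3/\rho_4$.

Given $(Q,q)$ with ratio $\rho$, add a new element below all elements except $q$. The new poset has ratio $\rho+1$ when pointed at $q$, and ratio $1+1/\rho$ when pointed at the new element. Starting from a single point, these two operations produce any rational number that is at least $1$. The number of steps is at most the sum of its partial quotients.

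Now let $(Q,q)$ be arbitrary, with $U=e(Q)$ and $U'=e(Q\setminus q)$. Since $U'\le U\le|Q|\,U'$, the bound of Yao and Knuth gives an integer $1\le L\le U'$ such that the partial quotients of $U/L$ and $U'/L$ sum to $O(|Q|\log^2(2U))$. This is polynomial in $|Q|$. A nondeterministic machine can thus guess two short sequences of operations, compute their ratios $\rho_3$ and $\rho_4$, and use the oracle to confirm that the ratio of $(Q,q)$ is $\rho_3/\rho_4$. Deleting minimal elements one at a time writes $e(Q)$ as a product of $|Q|$ ratios, so the machine can determine $e(Q)$. Hence
\[
\mathsf{PH}\ \subseteq\ \mathsf P^{\#\mathsf P}\ \subseteq\ \mathsf{NP}^{\mathsf{Deg}}.
\]
If $\mathsf{Deg}\in\Sigma^{\mathrm p}_j$, then $\mathsf{PH}=\Sigma^{\mathrm p}_{j+1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AgBS}
{\sc M.~Aguiar, N.~Bergeron, and F.~Sottile}, {\em Combinatorial Hopf algebras and generalized Dehn--Sommerville relations}, Compos. Math., 142 (2006), pp.~1--30.

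\bibitem{ABS}
{\sc F.~Ardila, T.~Bliem, and D.~Salazar}, {\em Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes}, J. Combin. Theory Ser. A, 118 (2011), pp.~2454--2462.

\bibitem{BFR}
{\sc K.~A. Baker, P.~C. Fishburn, and F.~S. Roberts}, {\em Partial orders of dimension 2}, Networks, 2 (1972), pp.~11--28.

\bibitem{BW}
{\sc G.~Brightwell and P.~Winkler}, {\em Counting linear extensions}, Order, 8 (1991), pp.~225--242.

\bibitem{brion}
{\sc M.~Brion}, {\em Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4), 21 (1988), pp.~653--663.

\bibitem{CP}
{\sc S.~H. Chan and I.~Pak}, {\em Equality cases of the Alexandrov--Fenchel inequality are not in the polynomial hierarchy}, arXiv:2309.05764.

\bibitem{JM}
{\sc K.~Jochemko and K.~Menon}, {\em Ehrhart positivity for marked order polytopes}, arXiv:2604.08394.

\bibitem{JS}
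{\sc K.~Jochemko and R.~Sanyal}, {\em Arithmetic of marked order polytopes, monotone triangle reciprocity, and partial colorings}, SIAM J. Discrete Math., 28 (2014), pp.~1540--1558.

\bibitem{mcmullen}
{\sc P.~McMullen}, {\em Representations of polytopes and polyhedral sets}, Geometriae Dedicata, 2 (1973), pp.~83--99.

\bibitem{paradan}
{\sc P.-E. Paradan}, {\em Jump formulas in Hamiltonian geometry}, arXiv:math/0411306.

\bibitem{pegel}
{\sc C.~Pegel}, {\em The face structure and geometry of marked order polyhedra}, Order, 35 (2018), pp.~467--488. Numbering as in arXiv:1610.01393.

\bibitem{PRW}
{\sc A.~Postnikov, V.~Reiner, and L.~Williams}, {\em Faces of generalized permutohedra}, Doc. Math., 13 (2008), pp.~207--273.

\bibitem{stanley70}
{\sc R.~P. Stanley}, {\em A chromatic-like polynomial for ordered sets}, in Proc. Second Chapel Hill Conf. on Combinatorial Mathematics and its Applications, Univ. North Carolina, Chapel Hill, 1970, pp.~421--427.

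\bibitem{toda}
{\sc S.~Toda}, {\em PP is as hard as the polynomial-time hierarchy}, SIAM J. Comput., 20 (1991), pp.~865--877.

\bibitem{YK}
{\sc A.~C. Yao and D.~E. Knuth}, {\em Analysis of the subtractive algorithm for greatest common divisors}, Proc. Nat. Acad. Sci. U.S.A., 72 (1975), pp.~4720--4722.

\end{thebibliography}

\end{document}
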